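\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theoint}{Theorem}
\renewcommand{\thetheoint}{\Alph{theoint}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Kl}{\mathsf{Kl}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bz}{\boldsymbol{z}}

\begin{document}
\title[Beyond the Selberg--Hooley barrier]{The divisor function beyond the Selberg--Hooley barrier for all proper powers of odd primes}
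\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{11N37, 11L05, 11L07, 11B30.}
\keywords{Divisor function, modular hyperbola, Kloosterman sums, modular square roots.}

\begin{abstract}
Selberg and Hooley proved that the divisor function up to $x$ is equidistributed in the reduced classes modulo $q$ for $q\leq x^{2/3-\epsilon}$. Khan passed the exponent $2/3$ for $q=p^k$, where $p$ is an odd prime and $k\geq7$ is fixed. We pass this barrier for every $k\geq2$. For $k\geq3$, equidistribution holds with a power saving for $q\leq x^{2/3+\eta}$, where $\eta>0$ is absolute. For $k=2$, it holds for $q\leq x^{2/3}\exp(\eta\sqrt{\log x})$. We also count the points of the hyperbola $uv\equiv a\bmod q$ in boxes whose sides are shorter than $q^{3/4}$. Both results follow from cancellation in bilinear forms with Kloosterman sums in which the two variables have length about $q^{1/4}$.
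\end{abstract}
\maketitle

\section{Introduction and statement of the results}

The distribution of the divisor function $\tau$ in arithmetic progressions has been studied since the 1950s. For $(a,q)=1$, put
\[
E(x;q,a)=\sum_{\substack{n\leq x\\ n\equiv a\bmod q}}\tau(n)-\frac1{\varphi(q)}\sum_{\substack{n\leq x\\ (n,q)=1}}\tau(n).
\]
This should be smaller than $x/q$ by a power of $x$ whenever $q\leq x^{1-\epsilon}$. Selberg (unpublished) and Hooley \cite{Ho} deduced such a bound for $q\leq x^{2/3-\epsilon}$ from Weil's estimate for Kloosterman sums, and this is still the best exponent for general $q$. Larger moduli have been reached on average over $q$ in \cite{Fo} and \cite{FoIw}, and on average over $a$ in \cite{BHS}. For individual progressions, Irving \cite{Ir} passed the exponent $2/3$ for squarefree moduli with only small prime factors; see also \cite{WX}. Khan \cite{Kh} did so for $q=p^k$ with $p$ odd and $k\geq7$ fixed, and Liu, Shparlinski and Zhang \cite{LSZ} obtained a result that is uniform for large $k$.

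These results on individual progressions rely on shifting the variable by multiples of a divisor of $q$, in a sum of Kloosterman sums whose length can be as small as $q^{1/4}$. No such shift is available when $q=p^k$ with $k\leq4$. The aim of this paper is to pass the barrier for every $k\geq2$.

\begin{theoint}[The divisor function]\label{thA}
There is an absolute constant $\eta>0$ with the following property. Let $x\geq2$, let $q=p^k$ with $p$ an odd prime, and let $p\nmid a$.
\begin{itemize}
\item If $k\geq3$ and $q\leq x^{2/3+\eta}$, then $E(x;q,a)\ll x^{1-\eta}/q$.
\item If $k=2$ and $q\leq x^{2/3}\exp(\eta\sqrt{\log x})$, then $E(x;q,a)\ll (x/q)\exp(-\eta\sqrt{\log x})$.
\end{itemize}
The implied constants are absolute.
\end{theoint}

\begin{remark}
The substance of the theorem lies in the cases $k=2,3,4$. For $k\geq5$, a variant of Khan's argument is enough (Lemma \ref{lem_weyl}). For $k=2$ the gain over $x^{2/3}$ exceeds every power of $\log x$, but we do not obtain a power of $x$. We prove nothing about prime moduli, and we have not tried to optimize $\eta$.
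\end{remark}

In order to treat all $k$ together, set
\[
L=L(q)=\begin{cases} q&\text{if $k\geq3$,}\\ \exp(\sqrt{\log q})&\text{if $k=2$.}\end{cases}
\]
For finite intervals $I$ and $J$ of integers, let
\[
E(I,J)=\big|\{(u,v)\in I\times J: uv\equiv a\bmod q\}\big|-\frac1{\varphi(q)}\big|\{(u,v)\in I\times J: p\nmid uv\}\big|.
\]

\begin{theoint}[The modular hyperbola]\label{thB}
There is an absolute constant $\delta>0$ such that, for $q=p^k$ with $p$ odd and $k\geq2$, for $p\nmid a$ and for all $I$ and $J$,
\[
E(I,J)\ll\Big(\frac{|I||J|}{q}+q^{1/2}\Big)L^{-\delta}.
\]
In particular, if $|I|,|J|\geq q^{3/4}L^{-\delta/3}$, then the congruence $uv\equiv a\bmod q$ has $(1+o(1))\varphi(q)|I||J|/q^2$ solutions in $I\times J$ as $q\to\infty$.
\end{theoint}

\begin{remark}
Weil's bound gives an asymptotic formula only when $|I||J|$ is larger than $q^{3/2}$. This threshold is discussed by Shparlinski \cite[Section 3]{Sh}, who asks for improvements for special moduli such as prime powers.
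\end{remark}

Let $S(m,n;q)$ be the Kloosterman sum and let $\Kl(n;q)=q^{-1/2}S(n,1;q)$. Theorems \ref{thA} and \ref{thB} come from the following estimate.

\begin{theoint}[Bilinear forms]\label{thC}
There is an absolute constant $\delta>0$ such that, for $q=p^k$ with $p$ odd and $k\geq2$, for $p\nmid a$, for real $\theta$ and for $1\leq M\leq N$,
\[
\sum_{m\leq M}\Big|\sum_{n\leq N}e(\theta n)\Kl(amn;q)\Big|\ll\big(MN+q^{1/2}\big)L^{-\delta}.
\]
\end{theoint}

\begin{remark}
The critical case is $M=N=q^{1/4}$. For comparison, bilinear forms with arbitrary coefficients and $M=N$ are known to have cancellation for $N>q^{3/8+\epsilon}$ when $q$ is prime \cite{KMS}, and for $N>q^{13/28+\epsilon}$ for general $q$ \cite{BP}. For $k\geq2$, the sum in Theorem \ref{thC} is a bilinear form in modular square roots. Such forms are estimated through additive energies in \cite{DKSZ} and \cite{KSSZ}. Even optimal energy bounds give nothing once $MN\leq q^{1/2}$, and we need to go below that point.
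\end{remark}

The main idea is as follows. If a quadratic polynomial $Q\in\Z[z]$ has a double root modulo $p$, then $\sqrt{Q(z)}$ is linear modulo $p$. Each balanced additive relation between values of $z$ therefore produces a sum of square roots which is divisible by $p$, and the quotient is an explicit rational function of the double root. We show that these quotients take many values as $Q$ varies, whereas a large bilinear form would confine them to a small set. When $k=2$ and $N$ is just below $\sqrt p$, such polynomials take too few values in $[1,N]$. In that case we first place the square roots in an approximate group, and then dilate them by small integers. The cost of these dilations explains the shape of $L(p^2)$.

Several ingredients are borrowed. We count the zeros of a sum of shifted square roots by multiplying over all choices of signs, as Ricotta and Royer do in \cite[Section 4]{RR}. Proposition \ref{prop_large} uses the ``shift by $ab$'' of Vinogradov and Karatsuba, in the form of \cite{FrIw}. Lemma \ref{lem_energy} is a variant of an energy bound of \cite{DKSZ}. The passage from a large exponential sum to an approximate group goes back to \cite{BGK}.

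\medskip
\noindent\textbf{Organization of the paper.} Section \ref{sec_large} bounds the number of large values of exponential sums over square roots. The quadratic polynomials are introduced in Section \ref{sec_quad}. Section \ref{sec_34} treats the moduli $p^3$ and $p^4$, and Section \ref{sec_2} the modulus $p^2$. The three theorems are proved in Section \ref{sec_final}. The main quoted results are stated in Appendix \ref{sec_tools}.

\medskip
\noindent\textbf{Notations.} We write $e(x)=\exp(2\pi ix)$ and $e_q(x)=e(x/q)$. If $q$ is a power of $p$, then $e_q$ is also regarded as a function on the ring $\Z_p$ of $p$-adic integers. We fix a non-square $\nu_0\in\Z_p^\times$. The cardinality of a set $S$ is $|S|$, and $n\leq N$ means $1\leq n\leq N$. Implied constants are absolute, except that they may depend on $\epsilon$ where it occurs, and on any subscript. In Sections \ref{sec_large} to \ref{sec_2}, the prime $p$ is assumed to be sufficiently large.

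\section{Large values of sums over square roots}\label{sec_large}

For $\mu\in\Z_p^\times$ and $M\geq1$, define
\[
\cB=\cB(\mu,M)=\{x\in\Z_p^\times: x^2=\mu m\text{ for some integer }m\leq M\},\qquad G_{p^j}(b)=\sum_{x\in\cB}e_{p^j}(bx).
\]
The set $\cB$ is symmetric and $|\cB|\leq2M$. The sets of large values are
\[
\cL_j(\kappa)=\{b\bmod p^j: |G_{p^j}(b)|\geq Mp^{-\kappa}\}.
\]
Completing the sum over $m$ leads to Gauss sums, and gives
\begin{equation}\label{eq_compl}
G_p(b)\ll M/p+p^{1/2}\log p\qquad(p\nmid b).
\end{equation}

\begin{lemma}[The norm polynomial]\label{lem_norm}
Let $z_1,\dots,z_n\in\F_p$, and suppose that some value occurs exactly once in this list. There are at most $2^{n-1}$ elements $r\in\F_p$ for which $x_1+\dots+x_n=0$ has a solution in $\overline{\F}_p$ with $x_i^2=r+z_i$ for all $i$.
\end{lemma}

\begin{proof}
Every such $r$ is a root of $\prod(\pm\sqrt{X+z_1}\pm\dots\pm\sqrt{X+z_n})$, where the product is over all choices of signs. This product belongs to $\F_p[X]$ and has degree at most $2^{n-1}$. Suppose that $z_1$ occurs once. The extension of $\F_p(X)$ generated by the other square roots is unramified at $X=-z_1$, so it does not contain $\sqrt{X+z_1}$. Hence no factor is zero.
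\end{proof}

\begin{proposition}[Large values modulo $p$]\label{prop_large}
For every $\epsilon>0$ there is $\kappa>0$ such that $|\cL_1(\kappa)|\ll p^\epsilon(1+p/M^2)$ whenever $M\geq p^{1/4}$.
\end{proposition}

\begin{proof}
We may assume that $\epsilon<1/10$ and, by \eqref{eq_compl}, that $M<p^{2/3}$. Put $Z=\lfloor p^{\epsilon/4}\rfloor$, $Y=\lfloor M/Z^2\rfloor$, $\ell=\lceil5/\epsilon\rceil$ and $\kappa=\epsilon/(8\ell)$. Let $\cL=\cL_1(\kappa)\setminus\{0\}$. For $s,r,t\in\F_p$, set
\[
F(t)=\sum_{x^2=t}e_p(x),\qquad \Phi(s,r)=\sum_{z\leq Z}F(s(r+z)).
\]
For $b\neq0$ we have $G_p(b)=\sum_{m\leq M}F(b^2\mu m)$. Replacing $m$ by $m+yz$, with $y\leq Y$ and $z\leq Z$, changes this sum by $O(M/Z)$. Therefore
\begin{equation}\label{eq_shift}
|\cL|MYZp^{-\kappa}\ll\sum_{s\neq0}\sum_r\omega(s,r)|\Phi(s,r)|,
\end{equation}
where $\omega(s,r)$ counts the triples $b\in\cL$, $m\leq M$, $y\leq Y$ with $b^2\mu y=s$ and $m/y=r$ in $\F_p$. Clearly $\sum\omega=|\cL|MY$. Since $s$ and $y$ determine $b$ up to sign, the divisor bound gives
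\[
\sum\omega^2\leq2|\cL|\cdot\big|\{(m,y,m',y'): my'\equiv m'y\bmod p\}\big|\ll|\cL|MY(1+MY/p)p^{\epsilon/4}.
\]
Write $s=\nu t^2$ with $\nu\in\{1,\nu_0\}$, so that $F(s(r+z))=\sum_{x^2=\nu(r+z)}e_p(tx)$. We expand $\Phi^{2\ell}$ and sum over all $t$. There are $O(Z^\ell)$ tuples $(z_1,\dots,z_{2\ell})$ in which no value occurs exactly once, and Lemma \ref{lem_norm} applies to the others. Thus
\[
\sum_{s\neq0}\sum_r|\Phi(s,r)|^{2\ell}\ll p(pZ^\ell+Z^{2\ell})\ll pZ^{2\ell}.
\]
By H\"older's inequality, the $2\ell$-th power of the right-hand side of \eqref{eq_shift} is at most $(\sum\omega)^{2\ell-2}\sum\omega^2\sum|\Phi|^{2\ell}$. It follows that $|\cL|\ll p^{2\kappa\ell+\epsilon/4}(1+p/(MY))$, which is enough.
\end{proof}

Let $\mathsf N_\ell(p^j)$ be the number of $(x_1,\dots,x_{2\ell})\in\cB^{2\ell}$ whose sum is divisible by $p^j$.

\begin{lemma}[Raising the modulus]\label{lem_lift}
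Let $j\in\{1,2\}$, let $\epsilon,\kappa>0$, and let $\ell\geq1/\kappa$ be an integer. Then
\[
\mathsf N_\ell(p^j)\ll_\ell M^{2\ell}p^{-j}(1+|\cL_j(\kappa)|),\qquad |\cL_{j+1}(\epsilon/(2\ell))|\ll_\ell p^{1+\epsilon}(1+|\cL_j(\kappa)|).
\]
\end{lemma}

\begin{proof}
The first bound follows from $\mathsf N_\ell(p^j)=p^{-j}\sum_b|G_{p^j}(b)|^{2\ell}$. For the second, use the same identity modulo $p^{j+1}$ and the inequality $\mathsf N_\ell(p^{j+1})\leq\mathsf N_\ell(p^j)$.
\end{proof}

\section{Quadratic polynomials with a double root modulo $p$}\label{sec_quad}

\subsection{The expansion of the square root}

Let $Q(z)=uz^2+2vz+n$, where $u,v,n$ are integers with $p\nmid u$ and $v^2\equiv un\bmod p$. Let $r=r(Q)\in\{0,\dots,p-1\}$ be the residue of $v/u$. There are integers $g$ and $h$ with $v=ru+pg$ and $n=r^2u+2prg+ph$, that is
\begin{equation}\label{eq_Q}
Q(z)=uX^2+2pgX+ph,\qquad X=z+r.
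\end{equation}
Thus $p\mid Q(z)$ if and only if $p\mid X$. If $p\nmid X$, the binomial series shows that $Q(z)=uy_Q(z)^2$, where $y_Q(z)\in\Z_p^\times$ and
\begin{equation}\label{eq_y}
y_Q(z)\equiv X+\frac pu\Big(g+\frac h{2X}\Big)-\frac{p^2}{8u^2}\Big(\frac{4g^2}X+\frac{4gh}{X^2}+\frac{h^2}{X^3}\Big)\bmod p^3.
\end{equation}
Let $\nu\in\Z_p^\times$. If $\nu u=t^2$ with $t\in\Z_p^\times$, then the square roots of $\nu Q(z)$ are $\pm ty_Q(z)$. If $\nu u$ is not a square, there are none.

Let $\ell,Z<p$ be positive integers. Put $\sigma_i=1$ for $i\leq\ell$ and $\sigma_i=-1$ for $\ell<i\leq2\ell$. For $\bz\in\{1,\dots,Z\}^{2\ell}$, let
\[
F_j=F_j(\bz;r)=\sum_{i\leq2\ell}\frac{\sigma_i}{(z_i+r)^j}\in\Z_p.
\]
Whenever this notation is used, it is understood that $p\nmid z_i+r$ for all $i$. If $\sum\sigma_iz_i=0$, then \eqref{eq_y} gives
\begin{equation}\label{eq_rel}
\sum_{i\leq2\ell}\sigma_iy_Q(z_i)\equiv\frac{ph}{2u}F_1-\frac{p^2}{8u^2}\big(4g^2F_1+4ghF_2+h^2F_3\big)\bmod p^3.
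\end{equation}
Call $\bz$ \emph{diagonal} if its second half is a permutation of its first half. There are at most $\ell!Z^\ell$ diagonal tuples. For any other tuple, $F_1$ is a non-zero rational function of $r$ over $\F_p$, so that
\begin{equation}\label{eq_roots}
|\{r: F_1(\bz;r)\equiv0\bmod p\}|<2\ell.
\end{equation}

\subsection{A family of polynomials covering an interval}

For the rest of this section, set
\begin{equation}\label{eq_param}
Z=\lfloor p^{0.001}\rfloor,\quad \ell=1002,\quad N_0=\lfloor p^{0.7}\rfloor,\quad V=\Big\lfloor\frac{N_0}{Z^2}\Big\rfloor,\quad U=\Big\lfloor\frac{N_0}{Z^4}\Big\rfloor,
\end{equation}
and $W=N_0UV/p\asymp p^{1.094}$. Given an interval $I$ of $N_0$ integers, let
\[
\cQ=\{uz^2+2vz+n: u\leq U,\ v\leq V,\ n\in I,\ v^2\equiv un\bmod p\}.
\]
For $Q\in\cQ$ and $z\leq Z$ we have $0<v+uz<p$, hence $p\nmid Q(z)$.

\begin{lemma}[Averaging]\label{lem_avg}
If $f:\Z\to\mathbb C$ is $O(1)$ and vanishes on $p\Z$, then
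\[
\frac1{N_0}\sum_{n\in I}f(n)=\frac1W\sum_{Q\in\cQ}\frac1Z\sum_{z\leq Z}f(Q(z))+O\Big(\frac1Z\Big).
\]
In particular, $|\cQ|\ll W$.
\end{lemma}

\begin{proof}
For an interval $\cV\subset[1,2V]$ and $p\nmid n$, let $\rho_\cV(n)$ count the pairs $u\leq U$, $v\in\cV$ with $v^2\equiv un\bmod p$. Then
\[
\rho_\cV(n)=\frac1{p-1}\sum_{\chi\bmod p}\chi(n)\sum_{u\leq U}\chi(u)\sum_{v\in\cV}\overline\chi^2(v).
\]
The principal character contributes $U|\cV|/(p-1)$. The Legendre symbol contributes $O(Vp^{-1/2}\log p)$ by the P\'olya--Vinogradov inequality. By orthogonality, the Cauchy--Schwarz inequality and Theorem \ref{th_acz}, the square of the remaining contribution has sum $O(UV\log^2p)$ over $n\bmod p$. Hence, for any interval $I'$ of length at most $2N_0$,
\begin{equation}\label{eq_rho}
\sum_{n\in I',\ p\nmid n}\Big|\rho_\cV(n)-\frac{U|\cV|}p\Big|\ll p^{1.06}.
\end{equation}

Fix $z\leq Z$ and let $w(n)=|\{Q\in\cQ:Q(z)=n\}|$. The substitution $(u,v,n)\mapsto(u,v+uz,Q(z))$ is invertible and preserves $v^2-un$. It moves $v$ by at most $UZ$ and $n$ by at most $3N_0/Z$. So $w(n)\leq\rho_{[1,2V]}(n)$ for all $n$ prime to $p$. If moreover $n$ is at distance more than $3N_0/Z$ from the endpoints of $I$, then
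\[
|w(n)-\mathbf 1_I(n)\rho_{[1,V]}(n)|\leq\mathbf 1_I(n)\big(\rho_{[1,UZ]}(n)+\rho_{(V,V+UZ]}(n)\big).
\]
By \eqref{eq_rho}, we obtain $\sum_{p\nmid n}|w(n)-\mathbf 1_I(n)UV/p|\ll W/Z$, and the lemma follows.
\end{proof}

Let $\cQ_r=\{Q\in\cQ:r(Q)=r\}$. Call $r$ \emph{regular} if there is no non-zero $(w_0,w_1,w_2)\in\Z^3$ with $|w_i|\leq p^{0.32}$ and $w_0+w_1r+w_2r^2\equiv0\bmod p$.

\begin{lemma}[Non-concentration]\label{lem_fibre}
\strut
\begin{enumerate}
\item There are $O(p^{1.06})$ polynomials $Q\in\cQ$ for which $r(Q)$ is not regular.
\item If $r$ is regular, then $|\cQ_r|\ll W/p$.
\item Let $r$ be regular, and let $P$ be a non-zero polynomial over $\F_p$ in three variables, of degree at most $2$. Then $P(u,g,h)=0$ for $O(p^{0.08})$ elements of $\cQ_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $\cQ_r$ consists of the points $(u,v,n)$ of the lattice $\Lambda_r=\Z(1,r,r^2)+p\Z^3$ that lie in a box with sides $U,V,N_0$. This lattice has covolume $p^2$, and $u,g,h$ are its coordinates in a certain basis. Its dual is
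\[
\{w/p: w\in\Z^3,\ w_0+w_1r+w_2r^2\equiv0\bmod p\}.
\]
Let $d(r)$ be the number of such $w\neq0$ with $|w_i|\leq p^{0.32}$. Each $w$ occurs for at most two values of $r$, so $\sum_rd(r)\ll p^{0.96}$. A cube of side $O(N_0)$ has a non-negative majorant whose Fourier transform is $O(N_0^3)$ and is supported in $[-1/N_0,1/N_0]^3$. By Poisson summation, the number of points of $\Lambda_r$ in such a cube is
\begin{equation}\label{eq_cube}
\ll p^{0.1}(1+d(r)).
\end{equation}
Summing over the $r$ with $d(r)\geq1$ proves (1).

If $r$ is regular, Mahler's transference theorem shows that $\Lambda_r$ has a basis $\lambda_1,\lambda_2,\lambda_3$ of vectors of length $O(p^{0.68})$. All the sides of the box are longer than this, so comparing volumes proves (2). For (3), tile $\Lambda_r$ by translates of $\{\sum a_i\lambda_i:0\leq a_i<A\}$, where $A=\lfloor p^{0.02}\rfloor$. By \eqref{eq_cube}, the tiles that meet the box contain $O(p^{0.1})$ points in all. On each tile, $P$ becomes a non-zero polynomial of degree at most $2$ in $a_1,a_2,a_3$. It therefore vanishes on a proportion at most $2/A$ of the tile.
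\end{proof}

\subsection{A pointwise bound modulo $p^2$}

\begin{proposition}[Sums shorter than $p$]\label{prop_point}
There is an absolute constant $c_1>0$ such that, for $b,\nu\in\Z_p^\times$, real $\theta$ and $N\geq p^{0.71}$,
\[
\sum_{n\leq N,\ p\nmid n}e(\theta n)\sum_{y^2=\nu n}e_{p^2}(by)\ll Np^{-c_1}.
\]
\end{proposition}

\begin{proof}
Let $f(n)$ be the summand, extended by zero on $p\Z$. It is enough to save a power of $p$ on each interval $I$ of $N_0$ integers. By Lemmas \ref{lem_avg} and \ref{lem_fibre}(1), we need only consider $\sum_zf(Q(z))$ for those $Q\in\cQ$ with $r$ regular and $\nu u=t^2$. By \eqref{eq_y},
\[
f(Q(z))=\sum_\pm e(\psi_\pm(z))\,e_p\Big(\frac{\pm s}{z+r}\Big),\qquad s\equiv\frac{bth}{2u}\bmod p,
\]
where $\psi_\pm$ are real polynomials of degree at most $2$. Since $4s^2u-b^2\nu h^2\equiv0\bmod p$, Lemma \ref{lem_fibre}(3) shows that each pair $(\pm s,r)$ arises from $O(p^{0.08})$ polynomials.

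Expand the $\ell$-th power of the sum over $z$, group the terms according to $\sum z_i$ and $\sum z_i^2$, and apply the Cauchy--Schwarz inequality. This gives
\[
\Big|\sum_{z\leq Z}e(\psi_\pm(z))e_p\Big(\frac{\pm s}{z+r}\Big)\Big|^{2\ell}\ll Z^3\Psi(\pm s,r),\qquad\Psi(s,r)=\sum_{\sum\sigma_iz_i=\sum\sigma_iz_i^2=0}e_p(sF_1(\bz;r)).
\]
The function $\Psi$ is non-negative on $\F_p^2$, and $\sum_{s,r}\Psi(s,r)\ll p(pZ^\ell+Z^{2\ell})\ll pZ^{2\ell}$ by \eqref{eq_roots}. Summing over the polynomials under consideration, we find
\[
\frac1W\sum_Q\Big|\frac1Z\sum_{z\leq Z}f(Q(z))\Big|^{2\ell}\ll\frac{p^{1.08}Z^3}W\ll p^{-0.011}.
\]
H\"older's inequality completes the proof.
\end{proof}

\section{The bilinear form for cubes and fourth powers}\label{sec_34}

In this section and the next, $q=p^k$ with $k\in\{2,3,4\}$. Let $\mu,\nu\in\Z_p^\times$ and $\cB=\cB(\mu,M)$, and let $\alpha_x$, for $x\in\cB$, be complex numbers with $|\alpha_x|\leq1$. Define
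\begin{equation}\label{eq_f}
B(y)=\sum_{x\in\cB}\alpha_xe_q(xy),\qquad f(n)=\frac1M\sum_{y\in\Z_p^\times,\ y^2=\nu n}|B(y)|.
\end{equation}
Then $0\leq f\leq4$, and $f$ vanishes on $p\Z$. The following proposition is proved at the end of the section.

\begin{proposition}[The cases $k=3$ and $k=4$]\label{prop_34}
There is an absolute constant $c_2>0$ with the following property. Suppose that $k=3$ and $M\geq p^{0.4999}$, or that $k=4$ and $M\geq p^{0.71}$. Then $\sum_{n\leq N}f(n)\ll Np^{-c_2}$ for $N\geq p^{0.71}$.
\end{proposition}

The next lemma holds for any positive integers $\ell,Z<p$, and it will also be used for $k=2$. For $Q$ as in \eqref{eq_Q}, let $C_Q$ be the number of $\bz\in\{1,\dots,Z\}^{2\ell}$ such that $p\nmid z_i+r$ for all $i$ and
\[
\sum\sigma_iz_i=0,\qquad\sum\sigma_iy_Q(z_i)\equiv0\bmod q.
\]

\begin{lemma}[The basic inequality]\label{lem_basic}
For every $\kappa>0$,
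\[
\Big(\frac1Z\sum_{z\leq Z}f(Q(z))\Big)^{2\ell}\leq32^\ell\Big(p^{-\kappa}+|\cL_{k-1}(\kappa)|\frac{C_Q}{Z^{2\ell-1}}\Big).
\]
\end{lemma}

\begin{proof}
We may assume that $\nu u=t^2$, and we omit any $z$ with $p\mid z+r$. For a suitable sign of $t$ and suitable numbers $w_z$ of modulus $1$,
\[
\sum_zf(Q(z))\leq\frac2M\Sigma,\qquad\Sigma=\sum_z|B(ty_Q(z))|=\sum_{x\in\cB}\alpha_x\sum_zw_ze_q(xty_Q(z)).
\]
Apply H\"older's inequality to the sum over $x$. Then expand the $\ell$-th power of the inner sum, group its terms according to $z_1+\dots+z_\ell$, and apply the Cauchy--Schwarz inequality. We obtain
\[
\Sigma^{2\ell}\leq(2M)^{2\ell-1}\ell Z\sum_{\sum\sigma_iz_i=0}\Big|G_q\Big(t\sum\sigma_iy_Q(z_i)\Big)\Big|.
\]
There are at most $Z^{2\ell-1}$ terms. By \eqref{eq_rel}, the argument of $G_q$ has the form $pd$, and $G_q(pd)=G_{p^{k-1}}(d)$. By the Cauchy--Schwarz inequality, no class $d\bmod p^{k-1}$ occurs more often than the class $0$, which occurs $C_Q$ times. So the last sum is at most $Z^{2\ell-1}Mp^{-\kappa}+2M|\cL_{k-1}(\kappa)|C_Q$.
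\end{proof}

\begin{lemma}[Degenerate tuples]\label{lem_degen}
Let $\ell\geq3$ and $Z<p$. There are $O_\ell(Z^{2\ell-2})$ tuples $\bz\in\{1,\dots,Z\}^{2\ell}$ such that $F_1\equiv F_2\equiv F_3\equiv0\bmod p$ for some $r$.
\end{lemma}

\begin{proof}
Consider the variety over $\overline\F_p$ defined by $\sum\sigma_iY_i^j=0$ for $j=1,2,3$. At a point with at least three distinct coordinates, the Jacobian matrix has rank $3$, by Vandermonde's determinant. The other points lie in a set of dimension $2$. So the variety has dimension at most $2\ell-3$. Adjoin variables $r,z_1,\dots,z_{2\ell}$ and the equations $Y_i(z_i+r)=1$. The resulting variety has dimension at most $2\ell-2$. By B\'ezout's inequality, the sum of the degrees of its components is $O_\ell(1)$. The closure of its projection to the $\bz$-coordinates has the same two properties, and hence contains $O_\ell(Z^{2\ell-2})$ points of the grid.
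\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_34}]
We first claim that, for some absolute $\kappa>0$,
\begin{equation}\label{eq_L}
|\cL_{k-1}(\kappa)|\ll p^{1.0004}.
\end{equation}
For $k=3$, apply Proposition \ref{prop_large} and Lemma \ref{lem_lift} with $\epsilon=10^{-4}$. For $k=4$, Proposition \ref{prop_point} and \eqref{eq_compl} show that $\cL_2(\kappa')\subset\{0\}$ for some absolute $\kappa'>0$, and we again apply Lemma \ref{lem_lift}.

It is enough to save a power of $p$ on each interval $I$ of $N_0$ integers. We use the parameters \eqref{eq_param}. Let $\cQ^*$ be the set of $Q\in\cQ$ with $r$ regular and $p\nmid h$. By Lemma \ref{lem_fibre}, $|\cQ\setminus\cQ^*|\ll p^{1.08}\ll W/Z$. If $Q\in\cQ^*$ and $\bz$ is counted by $C_Q$, then \eqref{eq_rel} gives
\begin{equation}\label{eq_two}
F_1\equiv0\bmod p,\qquad4(F_1/p)\,u-4F_2\,g-F_3\,h\equiv0\bmod p.
\end{equation}
Here $F_1,F_2,F_3$ depend only on $\bz$ and $r$.

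We count the pairs $(Q,\bz)$. The diagonal tuples contribute $O(WZ^\ell)$. There are at most $Z^{2\ell-1}$ other tuples, and each allows $O(1)$ values of $r$ by \eqref{eq_roots}. If $F_2$ and $F_3$ are not both divisible by $p$, then the second condition in \eqref{eq_two} holds for $O(p^{0.08})$ elements of $\cQ_r$, by Lemma \ref{lem_fibre}(3). In the remaining case we use Lemmas \ref{lem_degen} and \ref{lem_fibre}(2). Altogether,
\[
\sum_{Q\in\cQ^*}C_Q\ll WZ^\ell+Z^{2\ell-1}p^{0.08}+Z^{2\ell-2}\frac Wp\ll Z^{2\ell-2}\frac Wp.
\]
By Lemma \ref{lem_basic} and \eqref{eq_L},
\[
\frac1W\sum_{Q\in\cQ^*}\Big(\frac1Z\sum_{z\leq Z}f(Q(z))\Big)^{2\ell}\ll p^{-\kappa}+\frac{p^{1.0004}}{pZ}\ll p^{-\kappa}+p^{-0.0006}.
\]
We conclude by H\"older's inequality and Lemma \ref{lem_avg}.
\end{proof}

\section{The bilinear form for squares}\label{sec_2}

We keep the notation \eqref{eq_f}, with $q=p^2$. The parameters \eqref{eq_param} are no longer in force.

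\begin{proposition}[The case $k=2$]\label{prop_2}
There is an absolute constant $c>0$ with the following property. Let $K=\exp(c\sqrt{\log p})$. If $M\leq N\leq p^{0.71}$ and $MN\geq p/K$, then $\sum_{n\leq N}f(n)<N/K$.
\end{proposition}

The proof occupies the whole section. We write $X\lesssim Y$ if $X\leq K^CY$ for some absolute constant $C$, which does not depend on $c$. The constant $c$ is chosen last, and $p$ is large in terms of $c$. In particular, $K$ exceeds any fixed power of $\log p$, while $K^C=p^{o(1)}$.

Suppose that the conclusion fails. Then at least $N/(8K)$ integers $n\leq N$ have $f(n)\geq1/(2K)$. Write each of them as $dn'$, where $n'$ is odd and squarefree and $d$ is a square or twice a square. Only $O(NK^{-3/2})$ integers up to $N$ have $d>K^3$. We choose the most popular $d\leq K^3$, and replace $\nu$ by $\nu d$ in \eqref{eq_f}. This gives a set $\cN\subset[1,N]$ of odd squarefree integers, and elements $y_n\in\Z_p^\times$, such that
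\begin{equation}\label{eq_N}
|\cN|\gtrsim N,\qquad y_n^2=\nu n,\qquad|B(y_n)|\gtrsim M\qquad(n\in\cN).
\end{equation}
We shall derive a contradiction from \eqref{eq_N}.

\subsection{Binary quadratic forms}

\begin{lemma}[Choosing a determinant]\label{lem_j}
Let $A\geq1$ be fixed and let $X<p$. Let $\cS\subset[1,X]$ be a set of at least $X/K^A$ odd squarefree integers. There is a positive integer $j\leq K^{5A}$ such that $-pj$ is a square modulo at least $X/K^{3A}$ elements of $\cS$.
\end{lemma}

\begin{proof}
Put $J=\lfloor K^{5A}\rfloor$ and $S(d)=\sum_{j\leq J}\big(\frac jd\big)$ for odd $d$. If $d$ is squarefree and $1<d\leq J^{3/2}$, then $S(d)\ll J^{3/4}\log J$ by the P\'olya--Vinogradov inequality. For larger $d$, expand $S(d)^2$ and apply the same inequality to the sum over $d$. There are $O(J\log J)$ pairs $j,j'$ whose product is a square, so
\[
\sum_{Y<d\leq2Y,\ d\text{ odd}}S(d)^2\ll(YJ+J^3)\log J\ll YJ^{3/2}\log J\qquad(Y\geq J^{3/2}).
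\]
Hence $\sum|S(d)|/d\ll J^{3/4}\log^2p$, where the sum is over the odd squarefree $d\in(1,X]$. For $n\in\cS$, the number of square roots of $-pj$ modulo $n$ is $\rho_j(n)=\sum_{d\mid n}\big(\frac{-pj}d\big)$. Therefore
\[
\sum_{j\leq J}\sum_{n\in\cS}\rho_j(n)=J|\cS|+O(XJ^{3/4}\log^2p)\geq\frac{JX}{2K^A}.
\]
Choose $j$ with $\sum_{n\in\cS}\rho_j(n)\geq X/(2K^A)$. Since $\rho_j(n)\leq\tau(n)$ and $\sum_{n\leq X}\tau(n)^2\ll X\log^3p$, the lemma follows from the Cauchy--Schwarz inequality.
\end{proof}

For $1\leq j\lesssim1$, let $\cF_j$ be the set of reduced forms
\[
Q(\xi,\zeta)=u\xi^2+2v\xi\zeta+w\zeta^2,\qquad u,v,w\in\Z,\quad|2v|\leq u\leq w,\quad uw-v^2=pj.
\]
These forms satisfy $0<u\leq2\sqrt{pj}$ and
\begin{equation}\label{eq_red}
u\xi^2+w\zeta^2\leq2Q(\xi,\zeta).
\end{equation}

\begin{lemma}[Reduced forms]\label{lem_forms}
\strut
\begin{enumerate}
\item If $-pj$ is a square modulo $n\geq1$, then $n=Q(z)$ for some $Q\in\cF_j$ and some primitive $z\in\Z^2$.
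\item There are $\lesssim Y$ forms in $\cF_j$ with $u\leq Y$. In particular, $|\cF_j|\lesssim\sqrt p$.
\item For $Q\in\cF_j$, there are $O(1+X/\sqrt p)$ primitive vectors $z$ with $Q(z)\leq X$.
\item Each class modulo $p$ is equal to $v/u$ for $\lesssim1$ forms in $\cF_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), write $nw'-v'^2=pj$ and reduce the form $n\xi^2+2v'\xi\zeta+w'\zeta^2$. For (2), note that $u<p$, so the congruence $v^2\equiv-pj\bmod u$ has $O(\tau(u)\sqrt j)$ solutions. For (3), only two primitive vectors have $\zeta=0$. If there is any other, then $u\leq w\leq2X$ by \eqref{eq_red}, and the number of vectors is $O(X/\sqrt{uw})$. For (4), two distinct fractions $v/u$ and $v'/u'$ which are congruent modulo $p$ differ by at least $p/(uu')\geq1/(4j)$, and both lie in $[-1/2,1/2]$. Each fraction comes from at most $j$ forms, because $(u,v)$ divides $j$.
\end{proof}

\subsection{The unbalanced range}

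\begin{lemma}[Both lengths are close to $\sqrt p$]\label{lem_bal}
Under \eqref{eq_N}, we have $\sqrt p\lesssim M\leq N\lesssim\sqrt p$.
\end{lemma}

\begin{proof}
As $MN\geq p/K$, it is enough to show that $Y=(N/\sqrt p)^{1/2}\lesssim1$. Suppose that $Y\geq Z=\lfloor K^{C_2}\rfloor$, where $C_2$ is a large absolute constant to be chosen. In this proof, the exponents implicit in $\lesssim$ do not depend on $C_2$.

By Lemmas \ref{lem_j} and \ref{lem_forms}(1), there is $j\lesssim1$ for which there are $\gtrsim N$ pairs $(Q,z)$ with $Q\in\cF_j$, $z=(\xi,\zeta)$ primitive and $Q(z)\in\cN$. Each form occurs in $O(Y^2)$ pairs. By Lemma \ref{lem_forms}(2), we may discard at most half of the pairs so that the others have $u\gtrsim\sqrt p$. They then have $|\xi|,|\zeta|\lesssim Y$ by \eqref{eq_red}. There are $\lesssim\sqrt p$ pairs with $\zeta=0$, and we discard them too, which is harmless if $C_2$ is large.

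The remaining vectors are covered by $\lesssim Y^2/Z$ segments $\{(\xi_0+z,\zeta_0):z\leq Z\}$ with $0<|\zeta_0|<p$. One of these segments carries $\gtrsim\sqrt pZ$ pairs. Since $|\cF_j|\lesssim\sqrt p$, there are $\gtrsim\sqrt p$ forms which each take a value in $\cN$ at $\gtrsim Z$ points of this segment.

For such a form, the polynomial $z\mapsto Q(\xi_0+z,\zeta_0)$ has the shape \eqref{eq_Q}, with $r\equiv\xi_0+\zeta_0v/u\bmod p$. Comparing discriminants gives $p^2g^2-puh=-pj\zeta_0^2$, so $p\nmid h$. By Lemma \ref{lem_forms}(4) and \eqref{eq_N}, we obtain a set $\mathcal P$ of such polynomials, with distinct values of $r$, for which
\[
|\mathcal P|\geq\sqrt pK^{-C_1},\qquad\frac1Z\sum_{z\leq Z}f(P(z))\geq K^{-C_1}\quad(P\in\mathcal P).
\]
Here $C_1$ does not depend on $C_2$.

Take $\ell=\lceil4\log p/\log Z\rceil$, so that $\ell\ll_c\sqrt{\log p}$ and $\ell\leq\sqrt Z$. By \eqref{eq_rel}, every tuple counted by $C_P$ has $F_1\equiv0\bmod p$. So \eqref{eq_roots} gives
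\[
\frac1{|\mathcal P|}\sum_{P\in\mathcal P}\frac{C_P}{Z^{2\ell-1}}\leq\ell!\,Z^{1-\ell}+\frac{2\ell}{|\mathcal P|}\leq p^{-1/2+o(1)}.
\]
Since $M\geq p^{0.28}$, Proposition \ref{prop_large} provides an absolute $\kappa\in(0,0.05)$ with $|\cL_1(\kappa)|\ll p^{0.45}$. Averaging Lemma \ref{lem_basic} over $\mathcal P$, we find that $K^{-2C_1\ell}\leq p^{-\kappa+o(1)}$. The left-hand side is $p^{-8C_1/C_2+o(1)}$, so this is impossible if $C_2>8C_1/\kappa$.
\end{proof}

\subsection{An approximate group}

From now on, square roots of $\mu m$ and $\nu n$, with $m,n<p$, are identified with their images in $\Z/p^2\Z$. The \emph{energy} of a subset of this group is the number of solutions of $y_1-y_2=y_3-y_4$ in that subset.

\begin{lemma}[Energy]\label{lem_energy}
If $X\lesssim\sqrt p$ and $\lambda\in\Z_p^\times$, then $\cB(\lambda,X)$ has energy $\lesssim p$.
\end{lemma}

\begin{proof}
The product $\Delta(n_1,\dots,n_4)=\prod(\sqrt{n_1}\pm\sqrt{n_2}\pm\sqrt{n_3}\pm\sqrt{n_4})$ is an integral form of degree $4$, and $\Delta(n_1,n_2,n_1,n_2)=0$. If $y_i^2=\lambda n_i$ and $y_1-y_2\equiv y_3-y_4\bmod p^2$, then $p^2\mid\Delta$. Since $X^4\lesssim p^2$, we can cut $[1,X]^2$ into $\lesssim1$ squares so small that $|\Delta|<p^2$ whenever $(n_1,n_2)$ and $(n_3,n_4)$ lie in the same square. By the Cauchy--Schwarz inequality, the energy is $\lesssim$ the number of solutions of $\Delta=0$ in positive integers up to $X$. Square roots of distinct squarefree integers are linearly independent over $\mathbb Q$. So in such a solution, either the $n_i$ are equal in pairs or they all have the same squarefree part. These cases contribute $O(X^2)$ and $O(X^{3/2})$ respectively.
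\end{proof}

\begin{lemma}[Small doubling]\label{lem_H}
Under \eqref{eq_N}, there is a set $\cH\subset\Z/p^2\Z$ with $|\cH|\lesssim p$ and $|\cH-\cH|\lesssim|\cH|$, such that $y_n\in\cH$ for $\gtrsim N$ elements $n\in\cN$.
\end{lemma}

\begin{proof}
Write $G=G_{p^2}$. By Lemmas \ref{lem_bal} and \ref{lem_energy}, $\sum_b|G(b)|^4\lesssim p^3$. So any set on which $|G|\gtrsim\sqrt p$ has size $\lesssim p$. Next, suppose that $|\sum_{x\in\cB}\beta_xe_{p^2}(xs)|\gtrsim\sqrt p$ for all $s$ in a set $\cS$, where $|\beta_x|\leq1$. The Cauchy--Schwarz inequality in $x$ gives $\sum_{s,s'\in\cS}|G(s-s')|\gtrsim|\cS|^2\sqrt p$. Hence $|G(s-s')|\gtrsim\sqrt p$ for $\gtrsim|\cS|^2$ pairs $(s,s')$.

Apply this to $\cA=\{y_n:n\in\cN\}$, and let $\cD\subset\cA-\cA$ be the resulting set of differences. Then $|\cD|\lesssim p$. Also $|\cD|\gtrsim p$, since $\cA$ has energy $\lesssim p$. Now apply the same observation to $\cD$, with $\beta_x=1$. It shows that $\gtrsim p^2$ pairs in $\cD^2$ have their difference in a set of size $\lesssim p$. So $\cD$ has energy $\gtrsim|\cD|^3$. By Theorem \ref{th_bsg}, there is $\cD'\subset\cD$ with $|\cD'|\gtrsim p$ and $|\cD'-\cD'|\lesssim p$. As $\cD'\subset\cA-\cA$, some $y\in\cA$ satisfies $|\cA\cap(\cD'+y)|\geq|\cD'|/|\cA|\gtrsim N$. We take $\cH=\cD'+y$.
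\end{proof}

After shrinking $\cN$, we may assume that $y_n\in\cH$ for all $n\in\cN$.

\begin{lemma}[Few multiples of $p$]\label{lem_E}
Let $C\geq1$ be an absolute constant. Let $\cE$ be the set of multiples of $p$ in $\Z/p^2\Z$ of the form $a_1h_1+a_2h_2+a_3h_3$, with $h_i\in\cH$ and integers $|a_i|\leq K^C$. If $c$ is small enough in terms of $C$, then $|\cE|\leq p^{1/10}$.
\end{lemma}

\begin{proof}
Apply Proposition \ref{prop_large}, with $\epsilon=0.01$, and Lemma \ref{lem_lift} to the set $\cB(\nu,N)$. For some absolute $\ell$, they give $\mathsf N_\ell(p)\lesssim N^{2\ell}p^{-0.99}$. By the Cauchy--Schwarz inequality, the sums of $\ell$ of the elements $y_n$ cover $\gtrsim p^{0.99}$ classes modulo $p$. Let $\cE'$ be the part of $\cE$ that comes from one triple $(a_1,a_2,a_3)$. Translates of $\cE'$ by elements that are distinct modulo $p$ are disjoint. So Theorem \ref{th_bukh} gives
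\[
p^{0.99}|\cE'|\lesssim|a_1\cdot\cH+a_2\cdot\cH+a_3\cdot\cH+\underbrace{\cH+\dots+\cH}_{\ell}|\leq K^{O(C\log K)}p=p^{1+O(Cc^2)}.
\]
There are $p^{o(1)}$ triples, and the lemma follows.
\end{proof}

\subsection{The balanced range}

\begin{proof}[Proof of Proposition \ref{propo_dummy_free}]
\end{proof}
\end{document}
```

The source above breaks off at the start of Section 5.4. Replace everything from the line `\subsection{The balanced range}` onward with the following.

```latex
\subsection{The balanced range}

\begin{proof}[Proof of Proposition \ref{prop_2}]
Let $T=K^{C_3}$, where $C_3\geq1$ is a large absolute constant. Consider the products $nt$, where $n\in\cN$ and $t\in(T/2,T]$ is a prime not dividing $n$. They are odd and squarefree, and each arises in $O(\log p)$ ways. So they form a set of at least $NT/K^A$ integers in $[1,NT]$, where $A$ does not depend on $C_3$. Let $j\leq K^{5A}$ be given by Lemma \ref{lem_j}. If $C_3>5A$, then $t\nmid pj$. By Hensel's lemma, $-pj$ is then a square modulo $nt^2$ whenever it is a square modulo $nt$.

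By Lemma \ref{lem_forms}, there is a constant $C_4$, independent of $C_3$, with the following two properties. First, $|\cF_j|\leq\sqrt pK^{C_4}$. Second, there are at least $\sqrt pTK^{-C_4}$ pairs $(Q,\pm z)$ such that $Q\in\cF_j$, $z$ is primitive and $Q(z)$ is one of the integers $nt^2$. We fix $C_3>\max(5A,2C_4)$, so that $T\lesssim1$ from now on.

The forms that occur in at most three pairs account for a negligible proportion of the pairs, and every form occurs in $\lesssim1$ pairs. So $\gtrsim\sqrt p$ forms occur in at least four pairs. By Lemma \ref{lem_forms}(2), we may suppose that they have $u\gtrsim\sqrt p$. By \eqref{eq_red}, their vectors then have coordinates $\lesssim1$. The pigeonhole principle now yields four pairwise non-proportional vectors $z_i=(\xi_i,\zeta_i)$, and $\gtrsim\sqrt p$ forms $Q\in\cF_j$, such that
\[
Q(z_i)=n_it_i^2,\qquad n_i\in\cN,\quad t_i\leq T\qquad(1\leq i\leq4).
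\]
The integers $n_i$ and $t_i$ depend on $Q$, but the vectors $z_i$ do not. By Lemma \ref{lem_forms}(4), the residue $r\equiv v/u\bmod p$ takes $\gtrsim\sqrt p$ values on these forms.

Fix one of the forms. Put $\lambda_i=u\xi_i+v\zeta_i$ and $d_{ii'}=\xi_i\zeta_{i'}-\xi_{i'}\zeta_i$. Then $0<|d_{ii'}|\lesssim1$ for $i\neq i'$. We have
\[
(t_iy_{n_i})^2=\nu Q(z_i)=\frac\nu u\big(\lambda_i^2+pj\zeta_i^2\big).
\]
So $p\nmid\lambda_i$, we can write $\nu/u=\gamma^2$ with $\gamma\in\Z_p^\times$, and
\[
Y_i:=\gamma\Big(\lambda_i+\frac{pj\zeta_i^2}{2\lambda_i}\Big)\equiv\pm t_iy_{n_i}\bmod p^2.
\]
Let $i\in\{3,4\}$. Since $d_{2i}z_1+d_{i1}z_2+d_{12}z_i=0$, the linear terms cancel in
\[
e_i:=d_{2i}Y_1+d_{i1}Y_2+d_{12}Y_i=\frac{\gamma pj}2\Big(\frac{d_{2i}\zeta_1^2}{\lambda_1}+\frac{d_{i1}\zeta_2^2}{\lambda_2}+\frac{d_{12}\zeta_i^2}{\lambda_i}\Big)=-\frac{\gamma pj\,u^2d_{12}d_{2i}d_{i1}}{2\lambda_1\lambda_2\lambda_i}.
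\]
To check the last equality, put $s_i=\zeta_i/\lambda_i$, note that $d_{ii'}=\lambda_i\lambda_{i'}(s_{i'}-s_i)/u$, and use Vandermonde's determinant in $s_1,s_2,s_i$.

Thus $e_3$ and $e_4$ are non-zero elements of the set $\cE$ of Lemma \ref{lem_E}, for a suitable absolute $C$. Moreover,
\[
\frac{e_3/p}{e_4/p}\equiv\frac{d_{23}d_{31}}{d_{24}d_{41}}\cdot\frac{\xi_4+r\zeta_4}{\xi_3+r\zeta_3}\bmod p.
\]
As $p\nmid d_{34}$, the pair $(e_3,e_4)$ determines $r$. Therefore $\sqrt p\lesssim|\cE|^2\leq p^{1/5}$ if $c$ is small enough. This contradiction proves the proposition.
\end{proof}

\section{Proof of Theorem \ref{thA}, Theorem \ref{thB} and Theorem \ref{thC}}\label{sec_final}

Now $p$ is any odd prime and $k\geq2$. All three theorems are trivial or classical for bounded $q$, so we assume that $q$ is large. By \cite[(12.39)]{IK},
\begin{equation}\label{eq_Kl}
\Kl(n;q)=\varepsilon_q\sum_{y\in\Z_p^\times,\ y^2=n}\Big(\frac yq\Big)e_q(2y)\qquad(p\nmid n),
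\end{equation}
where $|\varepsilon_q|=1$. Both sides vanish when $p\mid n$.

\subsection{Sums longer than $p$}

The next lemma follows the approach of \cite{Kh}. We add an average over the starting point of the progression.

\begin{lemma}[Weyl differencing]\label{lem_weyl}
Let $\omega=10^{-6}$. There is an absolute constant $c_3>0$ such that, for $k\geq3$, $p\nmid a$, real $\theta$ and $N\geq\max(p,q^{1/5})q^{2\omega}$,
\[
\sum_{n\leq N}e(\theta n)\Kl(an;q)\ll Nq^{-c_3}.
\]
\end{lemma}

\begin{proof}
Let $j=1$ if $k\leq50$, and $j=\lfloor k/10\rfloor$ otherwise. Put $i=\lfloor k/j\rfloor-1$, $P=p^j$ and $q_1=q/P^i$. Then $2\leq i<k/j\leq50$, and both $P$ and $q_1$ lie between $q^{1/50}$ and $\max(p,q^{1/5})$. Let $U=\lfloor q^\omega\rfloor$. We replace $n$ by $n+Pu$ and average over $u\leq U$, at a cost $O(N/U)$.

If $an=y^2$ with $y\in\Z_p^\times$, then the square roots of $a(n+Pu)$ are $\pm y\sum_{l\geq0}\binom{1/2}l(Pu/n)^l$. By \eqref{eq_Kl}, it remains to bound
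\[
\sum_{n\leq N}\ \sum_{y\in\Z_p^\times,\ y^2=an}\Big|\frac1U\sum_{u\leq U}e(\psi_y(u))\Big|,
\]
where $\psi_y$ is a real polynomial of degree at most $50$. Its coefficient of $u^i$ is $\gamma y^{1-2i}/q_1$ modulo $1$, where $\gamma=2a^i\binom{1/2}i$. The power of $p$ that divides $\gamma$ is $O(1)$.

Suppose that the inner average exceeds $\beta=q^{-c_3}$. By Theorem \ref{th_weyl}, there is a positive integer $h\leq\beta^{-C}$ with $\|h\gamma y^{1-2i}/q_1\|\leq\beta^{-C}/U$. For each $h$, this leaves $O(q_1\beta^{-C}/U+h)$ values of $y^{1-2i}$ modulo $q_1$. The group $(\Z/q_1\Z)^\times$ is cyclic, so each of these values gives $O(1)$ classes for $y$, hence for $n$. As $U\leq q_1\leq N$, there are $O(N\beta^{-2C}/U)$ such $n$ in all. This is $O(\beta N)$ if $c_3=\omega/(2C+1)$.
\end{proof}

\subsection{Proof of Theorem \ref{thC}}

Let $\delta>0$ be small. Since $|\Kl|\leq2$, we may assume that $MN\geq q^{1/2}L^{-\delta}$, and then $N\geq q^{1/4-\delta}$. Lemma \ref{lem_weyl} settles the case $k\geq5$, and the case where $k\in\{3,4\}$ and $N\geq p^{1.00001}$. Proposition \ref{prop_point} and \eqref{eq_Kl} settle the case where $k=2$ and $N\geq p^{0.71}$.

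For the other cases, note that \eqref{eq_Kl} gives
\[
\Kl(amn;q)=\frac{\varepsilon_q}2\sum_{\nu\in\{1,\nu_0\}}\ \sum_{x^2=4am/\nu}\ \sum_{y^2=\nu n}\Big(\frac{2xy}q\Big)e_q(xy),
\]
where $x$ and $y$ run over $\Z_p^\times$. So the sum in Theorem \ref{thC} is at most $M\sum_{n\leq N}f(n)$, where $f$ is given by \eqref{eq_f} with $\mu=4a/\nu$, for some $\nu$ and some coefficients $\alpha_x$. If $k=2$, we apply Proposition \ref{prop_2}. If $k\in\{3,4\}$, then $p^{0.71}\leq N\leq p^{1.00001}$ and $M\geq p^{k/2-1.0001}$, and we apply Proposition \ref{prop_34}. \qed

\subsection{Proof of Theorem \ref{thB}}

Let $\widehat I(\theta)=\sum_{u\in I}e(-u\theta)$, and let $c_q(m)=S(m,0;q)$. By Fourier inversion,
\[
E(I,J)=\frac1{q^2}\sum_{|m|,|n|<q/2}\widehat I\Big(\frac mq\Big)\widehat J\Big(\frac nq\Big)\Big(S(m,an;q)-\frac{c_q(m)c_q(n)}{\varphi(q)}\Big).
\]
The terms with $mn=0$ vanish. For $m\neq0$, we have $|\widehat I(m/q)|\leq q/|m|$, and $c_q(m)$ is $-p^{k-1}$ or $0$ according as $p^{k-1}$ divides $m$ or not. So the Ramanujan sums contribute $O(1)$ to the other terms. In those terms, $S(m,an;q)=0$ unless $m$ and $n$ are exactly divisible by the same power $p^i$, in which case $S(m,an;q)=p^iS(m/p^i,an/p^i;q/p^i)$. Hence
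\[
E(I,J)=\sum_{i=0}^{k-1}\frac{E^*(q/p^i)}{p^i}+O(1),\qquad E^*(d)=\frac1{d^{3/2}}\sum_{\substack{|m|,|n|<d/2\\ p\nmid mn}}\widehat I\Big(\frac md\Big)\widehat J\Big(\frac nd\Big)\Kl(amn;d).
\]
Weil's bound gives $E^*(d)\ll d^{1/2}\log^2q$, which is sufficient when $p^i>q^{1/10}$.

For the remaining $i$, the modulus $d=q/p^i$ is not prime, and $L(d)\geq L^{9/10}$. Split $m$ and $n$ by sign and into dyadic ranges, of sizes $M$ and $N$. On such a range, $\widehat I(m/d)$ is a sum of at most two terms $e(\theta m)w(m)$, where the supremum and the total variation of $w$ are $O(\min(|I|,d/M))$. Indeed, take $w(m)=\sum_{0\leq u<|I|}e_d(-mu)$ if $M|I|\leq d$, and $w(m)=\pm(1-e_d(-m))^{-1}$ otherwise. We use partial summation and Theorem \ref{thC}, exchanging the two variables when necessary. The contribution of one pair of ranges to $E^*(d)$ is
\[
\ll\frac{\min(|I|,d/M)\min(|J|,d/N)}{d^{3/2}}\big(MN+d^{1/2}\big)L(d)^{-\delta}\leq\Big(d^{1/2}+\frac{|I||J|}d\Big)L^{-9\delta/10}.
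\]
There are $O(\log^3q)$ choices for $i$ and the ranges. The theorem follows, with a smaller $\delta$. \qed

\subsection{Proof of Theorem \ref{thA}}

Dirichlet's hyperbola method gives $E(x;q,a)\ll\sqrt x$, so we may assume that $x^{1/3}\leq q\leq x$. Let $\delta<1$ be as in Theorem \ref{thB}, and put $\beta=L^{-\delta/2}$ and $U_i=(1+\beta)^i$. The set of pairs of positive integers with $uv\leq x$ lies between the two unions of boxes
\[
\bigcup_{1\leq U_i\leq x}[U_i,U_{i+1})\times[1,x/U_{i+1}]\quad\text{and}\quad\bigcup_{1\leq U_i\leq x}[U_i,U_{i+1})\times[1,x/U_i].
\]
Each union consists of $O(\beta^{-1}\log x)$ disjoint boxes and contains $O(x\log x)$ integer points. The points in their difference satisfy $x/(1+\beta)<uv\leq(1+\beta)x$, so their number is $O(\beta x\log x+\sqrt x)=O(\beta x\log x)$. Applying Theorem \ref{thB} to every box of both unions, we obtain
\[
E(x;q,a)\ll\Big(\frac xq+q^{1/2}\Big)L^{-\delta/2}\log x.
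\]
If $k\geq3$, then $L\geq x^{1/3}$ and $q^{1/2}\leq(x/q)x^{3\eta/2}$. If $k=2$, then $L\geq\exp(\frac12\sqrt{\log x})$ and $q^{1/2}\leq(x/q)\exp(\frac32\eta\sqrt{\log x})$. In both cases the theorem follows with $\eta=\delta/20$. \qed

\appendix
\section{Analytic and combinatorial tools}\label{sec_tools}

\begin{theorem}[Fourth moment of character sums, \cite{ACZ}]\label{th_acz}
For a prime $p$ and an interval $I$ of at most $p$ integers,
\[
\frac1{p-1}\sum_{\chi\neq\chi_0\bmod p}\Big|\sum_{n\in I}\chi(n)\Big|^4\ll|I|^2\log^2p.
\]
\end{theorem}

\begin{theorem}[Inverse form of Weyl's inequality]\label{th_weyl}
For each $d$ there is a constant $C$ with the following property. Let $\psi(u)=\sum_{i=0}^d\alpha_iu^i$ be a real polynomial, and let $0<\beta<1/2$. If $|\sum_{u\leq U}e(\psi(u))|\geq\beta U$, then there is a positive integer $h\leq\beta^{-C}$ such that $\|h\alpha_i\|\leq\beta^{-C}U^{-i}$ for $1\leq i\leq d$. Here $\|\cdot\|$ is the distance to the nearest integer.
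\end{theorem}

\begin{remark}
This is \cite[Proposition 4.3]{GT}, after passing from the binomial basis to the monomial basis.
\end{remark}

\begin{theorem}[Balog--Szemer\'edi--Gowers, {\cite[Section 2.5]{TV}}]\label{th_bsg}
There is an absolute constant $C$ with the following property. Let $R\geq2$, and let $A$ be a finite subset of an abelian group, with energy at least $|A|^3/R$. Then some $A'\subset A$ satisfies $|A'|\geq R^{-C}|A|$ and $|A'-A'|\leq R^C|A|$.
\end{theorem}

\begin{theorem}[Sums of dilates, {\cite[Theorem 3]{Bu}}]\label{th_bukh}
Let $A$ be a finite subset of an abelian group with $|A-A|\leq R|A|$, and write $\lambda\cdot A=\{\lambda a:a\in A\}$. For all integers $\lambda_1,\dots,\lambda_n$,
\[
|\lambda_1\cdot A+\dots+\lambda_n\cdot A|\leq R^{7+12\sum_i\log_2(1+|\lambda_i|)}|A|.
\]
\end{theorem}

\begin{thebibliography}{DKSZ20}

\bibitem[ACZ96]{ACZ} A. Ayyad, T. Cochrane and Z. Zheng. The congruence $x_1x_2\equiv x_3x_4\pmod p$, the equation $x_1x_2=x_3x_4$, and mean values of character sums. \emph{J. Number Theory}, 59:398--413, 1996.

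\bibitem[BGK06]{BGK} J. Bourgain, A. A. Glibichuk and S. V. Konyagin. Estimates for the number of sums and products and for exponential sums in fields of prime order. \emph{J. London Math. Soc. (2)}, 73:380--398, 2006.

\bibitem[BHS05]{BHS} W. D. Banks, D. R. Heath-Brown and I. E. Shparlinski. On the average value of divisor sums in arithmetic progressions. \emph{Int. Math. Res. Not.}, 2005:1--25, 2005.

\bibitem[BP26]{BP} V. Blomer and A. Pascadi. Bilinear forms with Kloosterman sums via quadratic characters. arXiv:2607.24311, 2026.

\bibitem[Buk08]{Bu} B. Bukh. Sums of dilates. \emph{Combin. Probab. Comput.}, 17:627--639, 2008.

\bibitem[DKSZ20]{DKSZ} A. Dunn, B. Kerr, I. E. Shparlinski and A. Zaharescu. Bilinear forms in Weyl sums for modular square roots and applications. \emph{Adv. Math.}, 375:107369, 2020.

\bibitem[FI85]{FrIw} J. B. Friedlander and H. Iwaniec. Incomplete Kloosterman sums and a divisor problem. \emph{Ann. of Math. (2)}, 121:319--350, 1985.

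\bibitem[FI92]{FoIw} \'E. Fouvry and H. Iwaniec. The divisor function over arithmetic progressions. \emph{Acta Arith.}, 61:271--287, 1992.

\bibitem[Fou85]{Fo} \'E. Fouvry. Sur le probl\`eme des diviseurs de Titchmarsh. \emph{J. Reine Angew. Math.}, 357:51--76, 1985.

\bibitem[GT12]{GT} B. Green and T. Tao. The quantitative behaviour of polynomial orbits on nilmanifolds. \emph{Ann. of Math. (2)}, 175:465--540, 2012.

\bibitem[Hoo57]{Ho} C. Hooley. An asymptotic formula in the theory of numbers. \emph{Proc. London Math. Soc. (3)}, 7:396--413, 1957.

\bibitem[IK04]{IK} H. Iwaniec and E. Kowalski. \emph{Analytic number theory}. American Mathematical Society, Providence, RI, 2004.

\bibitem[Irv15]{Ir} A. J. Irving. The divisor function in arithmetic progressions to smooth moduli. \emph{Int. Math. Res. Not.}, 2015:6675--6698, 2015.

\bibitem[Kha16]{Kh} R. Khan. The divisor function in arithmetic progressions modulo prime powers. \emph{Mathematika}, 62:898--908, 2016.

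\bibitem[KMS20]{KMS} E. Kowalski, Ph. Michel and W. Sawin. Stratification and averaging for exponential sums: bilinear forms with generalized Kloosterman sums. \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)}, 21:1453--1530, 2020.

\bibitem[KSSZ21]{KSSZ} B. Kerr, I. D. Shkredov, I. E. Shparlinski and A. Zaharescu. Energy bounds for modular roots and their applications. arXiv:2103.09405, 2021.

\bibitem[LSZ18]{LSZ} K. Liu, I. E. Shparlinski and T. Zhang. Divisor problem in arithmetic progressions modulo a prime power. \emph{Adv. Math.}, 325:459--481, 2018.

\bibitem[RR18]{RR} G. Ricotta and E. Royer. Kloosterman paths of prime powers moduli. \emph{Comment. Math. Helv.}, 93:493--532, 2018.

\bibitem[Shp12]{Sh} I. E. Shparlinski. Modular hyperbolas. \emph{Jpn. J. Math.}, 7:235--294, 2012.

\bibitem[TV06]{TV} T. Tao and V. Vu. \emph{Additive combinatorics}. Cambridge University Press, Cambridge, 2006.

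\bibitem[WX21]{WX} J. Wu and P. Xi. Arithmetic exponent pairs for algebraic trace functions and applications. With an appendix by W. Sawin. \emph{Algebra Number Theory}, 15:2123--2172, 2021.

\end{thebibliography}
\end{document}
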